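\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}
\begin{document}

\title{The threshold for Hamilton cycles in random scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamilton cycle is a loop that visits every node of a network. Bianconi and Marsili showed, from the average number of such loops, that they are absent from random scale-free networks whose exponent is close to $2$. We determine the exact threshold. For every $m\ge5$, a Molloy--Reed network with degree distribution $P(k)\propto k^{-\gamma}$, $k\ge m$, $2<\gamma\le3$, is Hamiltonian with high probability if $\gamma>2+1/(m-2)$, and is not if $\gamma<2+1/(m-2)$. The second statement holds for all $m\ge3$, so minimal degree $3$ is never enough when $\gamma<3$. The transition is of infinite order, and we compute its essential singularity.
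\end{abstract}

In a scale-free network with exponent $\gamma\in(2,3]$, a few hubs carry a large share of the links. Hubs produce many short loops, but they are of little use to a long loop, which can pass through each of them only once. It is therefore natural to ask how large the minimal degree $m$ must be for a single loop to reach all $N$ nodes.

For random regular graphs, degree $3$ suffices \cite{RW}. Bianconi and Marsili \cite{BM} computed the average number of loops of every size in scale-free ensembles. They found that the average number of Hamilton cycles vanishes below a critical value of $m$. Their formula excludes $\gamma<2.27\ldots$ when $m=3$, and its critical value behaves as $1/[e(\gamma-2)]$ when $\gamma\to2$. An average, however, gives only a necessary condition.

Later work treats lighter tails or larger degrees. Marinari and Semerjian \cite{MS} predicted the typical number of long loops by the cavity method, for distributions with all moments finite. Cooper, Frieze and Krivelevich \cite{CFK} gave sufficient conditions for Hamiltonicity that require a large average degree. They also noted that nodes of high degree can be an obstruction. The closest result is Johansson's \cite{J}. For minimal degree at least $4$, he reduced Hamiltonicity to a Hall-type balance condition, and left open which degree sequences satisfy it. His tail hypothesis requires $\gamma>3$ for a power law. To our knowledge, the threshold has not been located for any $m$ in the scale-free range. Here we find it in closed form for all $m\ge5$.

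We work in the Molloy--Reed ensemble. Let $P(k)\propto k^{-\gamma}$ for $k\ge m$, with mean $c$. Node $i$ receives $k_i\ge m$ stubs, and the total number $M$ of stubs is even. We assume that, for every $k$,
\begin{equation}\label{deg}
\#\{i:k_i=k\}/N\to P(k),\qquad \#\{i:k_i\ge k\}\le C_0Nk^{1-\gamma}.
\end{equation}
This covers independent degrees with any cutoff $K\to\infty$, or with none: the second condition then fails with probability $O(1/C_0)$ by Daniels' inequality \cite{D}. The network $G$ is a uniform matching of the stubs. It may be unconditioned, conditioned to have no self-links, or conditioned to be simple. The results hold in all three cases. We write whp for ``with probability tending to $1$''.

Let $p(G)$ be the least number of links that must be added to make $G$ Hamiltonian. When positive, it is the least number of disjoint paths covering the nodes. Put
\[
\e=\gamma-2\in(0,1],\qquad n=m-2,\qquad \gamma_c=2+\frac1{m-2}.
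\]
We prove the following three statements.
\begin{itemize}
\item[(i)] \emph{If $m\ge3$ and $\gamma<\gamma_c$, then whp every loop misses a positive fraction of the nodes.}
\item[(ii)] \emph{If $m\ge5$ and $\gamma>\gamma_c$, then whp $G$ has a Hamilton cycle.}
\item[(iii)] \emph{If $m\ge5$, then $p(G)/N$ converges in probability to a constant $\omega(\gamma)$, which vanishes exactly for $\gamma\ge\gamma_c$. As $\gamma\uparrow\gamma_c$,}
\[
\log\omega(\gamma)\sim-\frac{(n+1)\log\rho_m}{n^2(\gamma_c-\gamma)},\qquad
\rho_m=\frac{m^{1+1/n}\big(\sum_{k\ge m}k^{-1-1/n}\big)^{n+1}}{(n+1)\,[n\,\Gamma(2-1/n)]^n}>1 .
\]
\end{itemize}

\section{Long loops in the Molloy--Reed ensemble}

\subsection{Local structure}

Let $\kappa=\e/(1+\e)$, and let $C$ denote constants that may change from line to line. By (\ref{deg}), the $j$th largest degree $k_{(j)}$ and the sum $D(j)$ of the $j$ largest degrees satisfy
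\begin{equation}\label{top}
k_{(j)}\le C(N/j)^{1-\kappa},\qquad D(j)\le CN(j/N)^\kappa .
\end{equation}
In particular, any node and its neighbours carry $o(N)$ stubs in total.

For a set $Q$ of at most $M/5$ matched pairs and two further stubs $a,b$, we have
\begin{equation}\label{sw}
\Pr(ab\in G\mid Q\subset G)\le\frac1{M-2|Q|-o(N)}\le\frac2M .
\end{equation}
Without conditioning this is immediate. Otherwise we use a switching, as in \cite{McK}. In a network containing $Q$ and $ab$, choose another oriented pair $a'b'$ outside $Q$. Require that $a'$ is neither at nor adjacent to the node of $a$, and likewise for $b'$ and $b$. There are $M-2|Q|-o(N)$ choices. Replacing $ab,a'b'$ by $aa',bb'$ creates no self-link or multiple link, and the result determines the original network and the choice. This gives (\ref{sw}).

By (\ref{sw}), the probability that a random node has a given tree as its neighbourhood of fixed radius is at most $o(1)$ above its value in the Galton--Watson tree with root degree law $P$ and size-biased degrees elsewhere. These values sum to $1$, so the bounds are asymptotically equalities. The same applies to two independent random nodes. Hence $G$ converges locally, in probability, to this tree.

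\subsection{Loops below the threshold}

Call a node a hub if its degree is at least a large constant $k_0$. The number $h$ of hubs is of order $Nk_0^{-1-\e}$, and they carry a fraction of order $k_0^{-\e}$ of the stubs. By local convergence, the number of nodes of degree $m$ with at least $m-1$ links to hubs is at least of order $Nk_0^{-(n+1)\e}$.

A loop through such a node uses one of its links to a hub, so a loop contains at most $2h$ of these nodes. If $n\e<1$ and $k_0$ is large, their number exceeds $2h$ by a positive multiple of $N$. This proves (i). A family of $p$ disjoint paths contains at most $2h+2p$ of these nodes, so $p(G)$ is also of order $N$.

\subsection{Covering the network by paths}

Define
\[
\phi_k(t)=\mathbb E\,(2-\Bin(k,t))_+=k(1-t)^{k-1}-(k-2)(1-t)^k,
\]
and put $\phi=\sum_kP(k)\phi_k$ and $f=-\phi'/c$. For $s,t\in[0,1]$ let
\begin{equation}\label{F}
F(s,t)=\phi(s)+\phi(t)+cst-2,\qquad \Psi(t)=\min_sF(s,t).
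\end{equation}

A 2-matching is a set of links that meets each node at most twice. We use a theorem of Salez \cite[Theorem 1]{S}. Suppose that graphs with $O(N)$ links converge locally to the Galton--Watson tree above, for any degree law $P$ of finite mean $c$. Then the size of their largest 2-matching, divided by $N$, tends to
\[
\min_s\Big\{2-g(s)-g(f(s))+\frac c2f(s)f(f(s))\Big\},
\]
where $g(s)=\sum_kP(k)\Pr(\Bin(k,s)\le2)$. Moreover, every minimizer satisfies $f(f(s))=s$.

Since $2g(s)=\phi(s)+csf(s)$, the expression in braces equals $1-\frac12F(s,f(s))$. Convexity of $\phi$ gives $F(s,f(s))=\Psi(f(s))$. A 2-matching with $N-j$ links consists of $j$ paths and some loops. There are $o(N)$ loops, because few nodes lie on short ones. Conversely, a cover by $j$ paths is a 2-matching with $N-j$ links. Therefore
\begin{equation}\label{om}
\frac{p(G)}N\to\omega=\frac12\max_s\Psi(f(s))\le\frac12\max_t\Psi(t).
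\end{equation}
For minimal degree at least $3$, $f$ maps onto $[0,1]$, so equality holds. In that case $\Psi(0)=\Psi(1)=0$.

\section{Path covers for a power law}

The main step is to show that no other obstruction precedes the one caused by the hubs:
\begin{equation}\label{neg}
\Psi(t)<0\quad\text{for }0<t<1,\qquad\text{if }m\ge5\text{ and }1/n\le\e\le1 .
\end{equation}
Put $\eta=1/(n+1)$, $t_1=4\eta/5$ and $x_1=1-t_1$. Consider the curve
\begin{equation}\label{curve}
s=1-x,\qquad x=x_1z,\qquad t=t_1z^n,\qquad 0<z\le1 .
\end{equation}
Its two coordinates together take every value in $(0,1)$, and $F$ is symmetric. It is thus enough to prove that $F<0$ on this curve.

For positive weights $w_k$, $k\ge m$, write
\[
F_w=\sum_kw_kh_k,\qquad h_k=\phi_k(s)+\phi_k(t)+kst-2 .
\]
With $Z_j=\sum k^jw_k$, $\Phi=\sum w_k\phi_k$ and $R(t)=\Phi(t)-2Z_0+Z_1t$, we have $R(0)=R'(0)=0$ and
\begin{equation}\label{dec}
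F_w=\Phi(s)+R(t)-Z_1xt,\qquad R''(u)=u\sum_kk(k-1)(k-2)w_k(1-u)^{k-3}.
\end{equation}

\subsection{Interpolating in the exponent}

We claim that it suffices to treat the two sets of weights
\[
a_k=k^{-2-1/n},\qquad b_k=\frac1{k(k-1)(k-2)}.
\]
The argument is a form of Descartes' rule of signs. Suppose that $F_a<0$ and $F_b<0$ at a point of the curve, and let $1/n<\e\le1$. The difference $\phi_{k+1}(t)-\phi_k(t)=-t\Pr(\Bin(k,t)\le1)$ increases with $k$, so $h_k$ is convex in $k$. Hence it is negative exactly on a nonempty finite interval $k_-\le k\le k_+$.

For real $k\ge m$ put $Y=k^{1/n-\e}$ and $\xi=b_k/a_k$. Both decrease to $0$, and
\[
\frac{dY}{d\xi}=\frac{(\e-1/n)(k-1)(k-2)k^{-1-\e}}{\frac k{k-1}+\frac k{k-2}-1-\frac1n}
\]
increases with $k$. So $Y$ is an increasing concave function of $\xi$ that vanishes at $0$. Its chord through the points $k_\pm$, or its tangent if they coincide, has the form $\alpha_0+\alpha_1\xi$ with $\alpha_0,\alpha_1>0$. This line lies below $Y$ where $h_k<0$ and above $Y$ elsewhere. Thus
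\[
\sum_kk^{-2-\e}h_k\le\alpha_0F_a+\alpha_1F_b<0 .
\]

\subsection{The rational weights}

Take $w_k=n(n+1)b_k$. By (\ref{dec}), $R''(u)=n(n+1)(1-u)^{n-1}$. It follows that $\Phi(t)=(1-t)^{n+1}$, $2Z_0=1$ and $Z_1=n+1$.

The function $u^{1-1/n}R''(u)$ increases on $[0,\eta]$. Since $R(t)=t^2\int_0^1(1-v)R''(tv)\,dv$, so does $R(t)/t^{1+1/n}$. Along (\ref{curve}), $F_w/z^{n+1}$ is therefore largest at $z=1$. There it equals
\[
2x_1^{n+1}+(n+1)t_1^2-1\le2e^{-0.8-0.32\eta}+0.64\eta-1 .
\]
The right side is convex in $\eta$ and negative at $\eta=0$ and $\eta=1/4$. This proves $F_b<0$.

\subsection{The critical weights}

Now let $\e=1/n$ and $w_k=m^{1+\e}k^{-2-\e}$. Expanding in $x$ gives
\begin{equation}\label{Phi}
\Phi(1-x)=x^{n+1}\Big(1+\sum_{i\ge1}c_ix^i\Big),\qquad c_{k-m+1}=(k+1)w_{k+1}-(k-2)w_k .
\end{equation}
Here $c_{k-m+1}/w_k=2-k[1-(1+1/k)^{-1-\e}]$. The subtracted term lies between $k(1+\e)/(k+1+\e)\ge1$ and $1+\e$. Hence $0<c_i\le w_{m+i-1}$.

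To control $R$ we compare (\ref{dec}) with the binomial series
\[
\Gamma(2-\e)u^{\e-1}(1-u)=u\sum_{k\ge4}\frac{\Gamma(k-2-\e)}{\Gamma(k-3)}(1-u)^{k-3}.
\]
Let $k\ge m\ge5$, so that $\e\ge1/(k-2)$. Convexity of $\log\Gamma$ and the bound $(\log\Gamma)'(y)<\log y-1/(2y)$ give
\begin{align*}
\log\frac{k^\e\,\Gamma(k-2-\e)}{\Gamma(k-2)}&\ge\e\Big(\log\frac k{k-2}+\frac1{2(k-2)}\Big)\ge\frac5{2(k-1)(k-2)}\\
&\ge\frac2{k(k-3)}\ge\log\frac{(k-1)(k-2)}{k(k-3)} .
\end{align*}
That is, $(k-1)(k-2)k^{-1-\e}\le\Gamma(k-2-\e)/\Gamma(k-3)$. Put $\Theta=m^{1+\e}\Gamma(2-\e)$. Then $\Theta u^{\e-1}(1-u)-R''(u)$ equals $u$ times a nonincreasing function. Integrating twice,
\[
R(t)=\frac{\Theta t^{1+\e}}{\e(1+\e)}-\frac{\Theta t^{2+\e}}{(1+\e)(2+\e)}-R_1(t),
\]
where $R_1(t)/t^3$ is nonincreasing.

Let $\nu=2n-1$ and $v_i=c_ix_1^i$, and define
\begin{align*}
A&=x_1^{-n-1}\Big[Z_1x_1t_1-\frac{\Theta t_1^{1+\e}}{\e(1+\e)}\Big]-1,&
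B&=\frac{\Theta t_1^{2+\e}x_1^{-n-1}}{(1+\e)(2+\e)},\\
V^*&=\frac{2Z_0-Z_1t_1^2}{2x_1^{n+1}}-1,& V&=\sum_{i\ge1}v_i .
\end{align*}
On the curve, $R_1(t)\ge R_1(t_1)z^{3n}$. Thus, for a constant $B'$,
\[
-F_w/x^{n+1}\ge A+Bz^n+B'z^\nu-\sum_iv_iz^i,
\]
with equality at $z=1$. There $s=t=t_1$, and the left side equals $\mu=2(V^*-V)$. Eliminating $B'$ and discarding the nonnegative terms with $i\ge\nu$, we get
\begin{equation}\label{key}
-\frac{F_w}{x^{n+1}}\ge A(1-z^\nu)+B(z^n-z^\nu)+\mu z^\nu-\sum_{i<\nu}v_i(z^i-z^\nu).
\end{equation}
The arithmetic--geometric mean inequality gives $z^i-z^\nu\le(1-i/\nu)(1-z^\nu)$. So the right side is positive whenever
\begin{equation}\label{suff}
V^*>V\qquad\text{and}\qquad A>S:=\sum_{i<\nu}(1-i/\nu)v_i .
\end{equation}

\subsection{Large minimal degree}

Let $I(\sigma)=\int_0^\infty e^{-\sigma v}(1+v)^{-2}dv=1-\sigma e^\sigma E_1(\sigma)$, which is convex and decreasing. Tables of the exponential integral give, rounding up,
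\[
I(0.8)\le0.44701,\quad I(0.9)\le0.42405,\quad I(1.3)\le0.35389,\quad I(1.5)\le0.32762 .
\]
Since $c_i\le m/(m+i-1)^2$, the midpoint inequality for convex functions yields
\[
\sum_ic_ie^{-iy}\le e^{-y/2}\frac m{m-1/2}\,I\big((m-\tfrac12)y\big)\le e^{(\eta-y)/2}\,I\big((\eta^{-1}+\tfrac12)y\big).
\]
For $V$ we take $y=-\log x_1\ge0.8\eta+0.32\eta^2$. For $S$ we use $1-i/\nu\le e^{-i/\nu}$ and add $1/\nu\ge\eta/2+0.75\eta^2$ to $y$. Bounding $I$ by its chords, we obtain for $n\ge8$
\begin{equation}\label{VS}
\begin{aligned}
V&\le e^{0.1\eta}I(0.8+0.72\eta)\le0.4471-0.12\eta,\\
S&\le I(1.3+1.72\eta)\le0.354-0.22\eta .
\end{aligned}
\end{equation}

Now let $n\ge10$, so that $\eta\le1/11$ and $\e\le1.1\eta$. Comparison of sums with integrals gives $\eta^{-2}-\frac12\le Z_1\le\eta^{-2}$ and $2Z_0\ge2-\eta-\eta^2$. Also $x_1^{-n-1}\ge e^{0.8}(1+0.32\eta)$. Hence
\[
V^*\ge\tfrac12e^{0.8}(1+0.32\eta)(1.36-\eta-\eta^2)-1\ge0.513-0.77\eta .
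\]
Put $\ell=-\log(mt_1)-n\log\Gamma(2-\e)$. The Taylor series gives $\log\Gamma(2-\e)\le-0.4227\e+0.33\e^2$, so $\ell\ge0.6458-1.363\eta$. It follows that $n(1-e^{-\e\ell})\ge0.6458-1.593\eta$, and
\begin{align*}
(A+1)x_1^{n+1}&\ge0.8\big[0.2+0.5\eta-0.6\eta^2+n(1-\eta^2)(1-e^{-\e\ell})\big]\\
&\ge0.8\,(0.845-1.21\eta).
\end{align*}
Thus $A\ge0.504-1.74\eta$. Together with (\ref{VS}), these bounds prove (\ref{suff}) for all $n\ge10$.

\subsection{Small minimal degree}

Seven values of $n$ remain. In the table, $Z_0$ and $Z_1$ come from the Euler--Maclaurin formula. For $n\le7$, $S$ is summed directly, and $V$ is bounded by its first twelve terms plus the geometric remainder $w_{m+12}x_1^{13}/t_1$. For $n=8,9$ we use (\ref{VS}).
\begin{center}
\begin{tabular}{c|cc|cc|cc}
$n$&$Z_0$&$Z_1$&$V^*\ge$&$V\le$&$A\ge$&$S\le$\\\hline
3&0.85771&15.52211&0.336&0.324&0.1043&--\\
4&0.88851&24.51730&0.374&0.354&0.196&--\\
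5&0.90849&35.51425&0.398&0.376&0.254&0.237\\
6&0.92245&48.51213&0.416&0.395&0.293&0.252\\
7&0.93275&63.51057&0.429&0.411&0.322&0.262\\
8&0.94066&80.50936&0.438&0.434&0.344&0.330\\
9&0.94691&99.50841&0.446&0.436&0.361&0.332
\end{tabular}
\end{center}
So (\ref{suff}) holds for $n\ge5$. For $n=3,4$ we use (\ref{key}) itself.

For $n=4$ we have $\mu\ge0.04$ and $B\ge0.118$, while $v_1,\dots,v_6$ are at most $0.133$, $0.077$, $0.047$, $0.030$, $0.020$, $0.013$. Use $z^i\le1-i/4+iz^4/4$ for $i\le3$, and $z^5,z^6\le z^4$. The right side of (\ref{key}) is then at least $0.046-0.052z^4+0.046z^7$. This is positive, since $z^4\le(3+4z^7)/7$.

For $n=3$ we have $\mu\ge0.024$ and $B\ge0.1416$, while $v_1,\dots,v_4$ are at most $0.1474$, $0.0741$, $0.0401$, $0.0230$. The right side of (\ref{key}) is at least
\[
\Pi(z)=0.1043-0.1474z-0.0741z^2+0.1015z^3-0.023z^4+0.0627z^5 .
\]
On $[0,\frac12]$ the first three terms have a positive sum, and the rest is nonnegative. On $[\frac12,1]$ the polynomial is convex, with $\Pi(0.78)>0.0019$ and $-0.006<\Pi'(0.78)<0$. Its tangent at $0.78$ is therefore positive there. This completes the proof of (\ref{neg}), and shows that $\omega=0$ for $\gamma\ge\gamma_c$.

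\subsection{Approaching the threshold}

Let $\e\uparrow1/n$, still with $w_k=m^{1+\e}k^{-2-\e}$. By (\ref{neg}) and continuity, the points where $\Psi>0$ approach $0$ or $1$. A maximizer $t$ of $\Psi$ satisfies $f(f(t))=t$, and then $f(t)$ is also a maximizer. As $f(0)=1$, it suffices to study $\Psi(1-x)$ for small $x$.

The coefficients in (\ref{dec}) are asymptotic, as $k\to\infty$, to $m^{1+\e}$ times those of the binomial series above. Hence $R(t)\sim\Theta t^{1+\e}/[\e(1+\e)]$ as $t\to0$, uniformly for $\e$ near $1/n$. At $\e=1/n$,
\[
\max_{t\ge0}\Big[Z_1xt-\frac{\Theta t^{1+\e}}{\e(1+\e)}\Big]=\rho_mx^{n+1},
\]
which shows that $\rho_m\ge1+A>1$. Using (\ref{Phi}) and $\Delta=1/\e-n$, we obtain
\[
Z_0\Psi(1-x)=x^{n+1}\big[1+o(1)-(\rho_m+o(1))x^\Delta\big]\qquad(x\to0,\ \Delta\downarrow0).
\]
The bracket can be positive only if $x^\Delta\le(1+o(1))/\rho_m$. It stays bounded away from zero when $x^\Delta$ equals any fixed positive number below $1/\rho_m$. So $\log\omega\sim-(n+1)\log\rho_m/\Delta$. Since $\Delta\sim n^2(\gamma_c-\gamma)$, this proves (iii).

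\section{Hamilton cycles}

We now show that $G$ is Hamiltonian whp if
\begin{equation}\label{hyp}
m\ge4,\qquad n\e>1,\qquad \Psi<0\text{ on }(0,1).
\end{equation}
By (\ref{neg}), this gives (ii). As in \cite{J,AF}, we start from a large 2-matching and use a few random links to close it into one loop. The estimates must here allow for hubs and a diverging second moment.

\subsection{Removing links}

Let $G_\rho$ be obtained by deleting each link independently with probability $\rho$. We claim that for small fixed $\rho$, whp
\begin{equation}\label{perc}
p(G_\rho)\le C\rho^{n+1}N .
\end{equation}
The local limit of $G_\rho$ has the binomially thinned degree law. After rescaling $s$ and $t$ by $1-\rho$, its function (\ref{F}) becomes
\[
F_\rho(s,t)=F(s,t)+\frac{c\rho st}{1-\rho},\qquad s,t\in[0,1-\rho].
\]
By (\ref{om}), we need for each $t$ an $s$ with $F_\rho\le C\rho^{n+1}$.

We have $\phi(1-x)\le cx^{n+1}$ and $\phi(t)-2+ct\le\sum_kP(k)\min(kt,k^3t^3)\le Ct^{1+\e}$. Fix $\alpha\in(1/n,\e)$ and take $1-s=t^\alpha+2\rho$. For $t$ below a small constant $t_0$,
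\[
F_\rho\le c(t^\alpha+2\rho)^{n+1}+Ct^{1+\e}-ct^{1+\alpha}\le C'\rho^{n+1}.
\]
The same bound holds for $t=0$ and $1-s\le2\rho$. By symmetry, these pairs deal with all values in $[0,t_0]\cup[1-t_0^\alpha,1-\rho]$. On the remaining compact interval $\Psi$ is negative, so continuity deals with it when $\rho$ is small. This proves (\ref{perc}).

\subsection{Small sets of nodes}

A \emph{trap} is a nonempty set $U$ of nodes, with a set $W$ of its stubs, such that:
\begin{itemize}
\item each node of $U$ of degree $k$ has at least $\max(m-1,k-2)$ stubs in $W$;
\item the stubs of $W$ lead to at most $2|U|$ nodes outside $U$, and each of these receives at least two of them.
\end{itemize}
We show that, for some $\delta>0$, whp there is no trap with $|U|\le\delta N$.

The condition $n\e>1$ is equivalent to $(m-1)\kappa>1$. If $\gamma=3$ we decrease $\kappa$ slightly, which preserves this inequality and (\ref{top}). So we may assume $\kappa<1/2$. Let $j=|U|$ and $u=j/N$, let $d$ be the total degree of $U$, and put $\Lambda=16/\kappa$. All probabilities below are bounded using (\ref{sw}).

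Suppose first that $d\ge\Lambda j$. There are at most $(e/u)^{3j}$ choices for $U$ and a set $T$ of $2j$ further nodes, and at most $2^d$ choices for $W$. Since $|W|\ge d/2$, revealing the partners of $W$ takes at least $d/4$ steps. Each step lands in $U\cup T$ with probability at most $2D(3j)/M\le Cu^\kappa$. For small $u$ the total contribution is at most $(e/u)^{3j}(Cu^\kappa)^{\Lambda j/4}\le(C'u)^j$.

Suppose next that $d<\Lambda j$. Let $U'$ be the union of $U$ and the $j$ nodes of largest degree. Split $W$ into the stubs matched within $W$, those matched to other stubs of $U'$, and the rest. Call their numbers $r_1,r_2,r_3$. There are at most $4^{\Lambda j}$ ways to choose and split $W$. The first two parts contribute the factors
\[
(2r_1/M)^{r_1/2}\le(Cu^\kappa)^{r_1},\qquad (2D(2j)/M)^{r_2}\le(Cu^\kappa)^{r_2}.
\]
The third part gives no stub, or at least two, to each node outside $U'$. For any $y>0$ it contributes at most
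\[
r_3!\,\Big(\frac2{My}\Big)^{r_3}\prod_{i\notin U'}\big[(1+y)^{k_i}-k_iy\big].
\]
Take $y=u^{1-\kappa}$. By (\ref{top}), $k_iy\le C$ outside $U'$, and the product is at most
\[
\exp\Big(C\sum_{i>j}(j/i)^{2-2\kappa}\Big)\le e^{C'j}.
\]
So the third factor is at most $e^{C'j}(Cu^\kappa)^{r_3}$. As $(m-1)j\le|W|\le\Lambda j$, summing over $U$ gives $(Cu^{(m-1)\kappa-1})^j$.

For small $\delta$, both bounds sum to $o(1)$ over $1\le j\le\delta N$. We call $G$ \emph{trap-free} if it has no trap with $|U|\le\delta N$.

\subsection{Rotating a path}

Let $G$ be trap-free. Let $H$ be obtained from $G$ by deleting node-disjoint links, and suppose that $H$ has minimal degree at least $m$ and $p=p(H)\ge1$. We use P\'osa's rotations \cite{P}; for the finer structure of the set of endpoints, compare \cite{FP}.

Order all the nodes so that $p-1$ consecutive pairs are not linked. No order has fewer such gaps. If the last node $a$ is linked to a node $b$ other than itself and its predecessor, reverse the segment from the successor $b^+$ of $b$ to $a$. This makes $b^+$ the last node and creates no gap. By minimality it removes none, so $bb^+$ is a link. Let $U$ be the set of last nodes reachable by repeated rotations.

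Every neighbour $b\notin U$ of $U$ is next to a node of $U$ in the original order. Otherwise no rotation would separate $b$ from the nodes beside it, and its link to $U$ would put one of them in $U$. Thus $U$ has at most $2|U|$ outside neighbours.

Now fix $a\in U$ and an order ending at $a$. Every outside neighbour $b$ of $a$, except possibly the predecessor of $a$, is also linked to $b^+\in U\setminus\{a\}$. So at most one stub of $a$ leads to an outside node that receives only one link from $U$. The other stubs of $U$ present in $H$ form a trap of $G$. Hence $|U|>\delta N$.

Apply the same argument to the reverse of an order ending at each $a\in U$. We find more than $\delta N$ nodes $a$, each with more than $\delta N$ partners $a'$, such that adding the link $aa'$ lowers $p$. Call such pairs \emph{useful}.

\subsection{Restoring the links}

The last step is a double count in the manner of Fenner and Frieze \cite{FF}. Permute the node labels at random. Then $G$ is uniform on the set $\Omega$ of allowed stub matchings, over all assignments of the given degrees to the nodes.

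Choose $L$ so that fewer than $\delta N/4$ nodes have degree above $L$, and put $\beta=\delta^2/(2L^2)$. Let $\tau>0$ be small and $r=\lfloor\tau N\rfloor$. From now on $C$ may depend on $L$, but not on $\tau$. Fix a list of types $(q_i,q_i')$ made of $r$ blocks, each block containing every element of $\{m,\dots,L\}^2$ once.

A \emph{selection} $X$ in $G$ is a sequence of oriented links, with all endpoints distinct, whose $i$th member joins degrees $q_i+1$ and $q_i'+1$. Whp there are $(e_i+o(1))N$ oriented links of this kind, where
\[
e_i=(q_i+1)P(q_i+1)\,(q_i'+1)P(q_i'+1)/c>0 .
\]
Put $E=\prod_i(e_iN)$. We need three estimates.

\emph{First}, by (\ref{sw}), the average number of selections over $\Omega$ is at most $e^{C\tau^2N}E$.

\emph{Second}, whp $G$ has at least $e^{-C\tau^2N}E$ selections with $p(G-X)\le\beta r/2$. To see this, give the oriented links independent uniform marks in $[0,1]$. At each step choose the link of the required kind with the smallest mark, among those disjoint from the earlier choices. Each choice is uniform among at least $(1-C\tau)e_iN$ links. So no selection has probability above $e^{C\tau^2N}/E$.

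Each chosen link excludes at most $4(L+1)$ oriented links, so whp all chosen marks are at most $C\tau$. Then $G-X$ contains a copy of $G_\rho$ with $\rho\le2C\tau$. By (\ref{perc}), whp $p(G-X)\le C\tau^{n+1}N\le\beta r/2$ when $\tau$ is small. For all but a vanishing fraction of networks $G$, this event has conditional probability at least $1/2$, and the estimate follows.

\emph{Third}, fix $H=G-X$, with its stubs renumbered in order, and suppose that $p(H)\le\beta r/2$. The pairs $(G,X)$ that give $H$ correspond to sequences of node pairs with degrees $(q_i,q_i')$ in $H$, together with positions for the new stubs. All the nodes must be distinct, and in the simple ensemble the paired nodes must be non-adjacent. The number of positions does not depend on the sequence.

Draw the nodes independently and uniformly from their degree classes in $H$. The sequence is valid with probability at least $e^{-C\tau^2N}$. Add the links one block at a time. Call a block successful if it lowers $p$, or if at its start there are fewer than $\delta^2N^2/2$ useful ordered pairs whose $H$-degrees are at most $L$. If there are that many, some type has at least $\beta N^2$ of them. So each block is successful with conditional probability at least $\beta$.

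If the sequence is valid and the final network is trap-free and not Hamiltonian, the previous subsection supplies that many useful pairs at every stage. At most $\beta r/2$ blocks are then successful. By Chernoff's bound, this has probability at most $e^{-\beta r/8}$. Hence a fraction at most $e^{C\tau^2N-\beta r/8}$ of the pairs $(G,X)$ giving $H$ have $G$ trap-free and not Hamiltonian.

Now count the pairs $(G,X)$ with $G$ trap-free and not Hamiltonian and with $p(G-X)\le\beta r/2$. The second estimate bounds their number from below, and the first and third bound it from above. This gives
\[
\Pr(G\text{ is not Hamiltonian})\le o(1)+e^{C\tau^2N-\beta r/8}.
\]
Since $\beta$ does not depend on $\tau$, the right side tends to zero for small $\tau$. This proves (ii).

\section{Conclusions}

For every minimal degree $m\ge5$, random scale-free networks become Hamiltonian at $\gamma_c=2+1/(m-2)$. Equivalently, if $\gamma<5/2$ and $1/(\gamma-2)$ is not an integer, the least minimal degree that gives a Hamilton cycle is
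\[
m_c(\gamma)=3+\Big\lfloor\frac1{\gamma-2}\Big\rfloor .
\]
As $\gamma\to2$, this exceeds the value obtained from the average in \cite{BM} by a factor $e$. For $m=3$ the excluded range grows from $\gamma<2.27\ldots$ to $\gamma<3$. Between these two values the average number of Hamilton cycles is exponentially large, yet a typical network has none. Just below $\gamma_c$ the obstruction involves only hubs of very large degree, which accounts for the essential singularity in (iii).

Some boundary cases are not settled here. At $\gamma=\gamma_c$ and $m\ge5$ we have shown that $o(N)$ paths cover the network, but not that one loop does. The point $m=\gamma=3$ is also not covered. For $m=4$ and $\gamma>5/2$, the network is Hamiltonian whp if $\Psi<0$ on $(0,1)$, and is not if $\max\Psi>0$. We have no closed form in that case. Summing the series at $m=4$, $\gamma=5/2$ gives $\Psi(0.27)\approx0.004>0$, which indicates that the formula for $\gamma_c$ does not extend below $m=5$.

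\begin{thebibliography}{99}
\bibitem{RW} R. W. Robinson and N. C. Wormald, Almost all regular graphs are Hamiltonian, Random Struct. Algorithms 5 (1994) 363.
\bibitem{BM} G. Bianconi and M. Marsili, Loops of any size and Hamilton cycles in random scale-free networks, arXiv:cond-mat/0502552.
\bibitem{MS} E. Marinari and G. Semerjian, On the number of circuits in random graphs, arXiv:cond-mat/0603657.
\bibitem{CFK} C. Cooper, A. Frieze and M. Krivelevich, Hamilton cycles in random graphs with a fixed degree sequence, SIAM J. Discrete Math. 24 (2010) 558.
\bibitem{J} T. Johansson, A condition for Hamiltonicity in sparse random graphs with a fixed degree sequence, arXiv:2001.05258.
\bibitem{D} H. E. Daniels, The statistical theory of the strength of bundles of threads I, Proc. R. Soc. A 183 (1945) 405.
\bibitem{McK} B. D. McKay, Subgraphs of random graphs with specified degrees, Congr. Numer. 33 (1981) 213.
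\bibitem{S} J. Salez, The cavity method for counting spanning subgraphs subject to local constraints, arXiv:1103.3281.
\bibitem{AF} M. Anastos and A. Frieze, Hamilton cycles in random graphs with minimum degree at least 3: an improved analysis, arXiv:1906.01433.
\bibitem{P} L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976) 359.
\bibitem{FP} A. Frieze and B. Pittel, On a sparse random graph with minimum degree three: likely P\'osa sets are large, arXiv:1107.4944.
\bibitem{FF} T. I. Fenner and A. M. Frieze, On the existence of Hamiltonian cycles in a class of random graphs, Discrete Math. 45 (1983) 301.
\end{thebibliography}
\end{document}
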